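\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Components and Exact Connectivity of Spaces of Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Needham and Shonkwiler proved that the space of complex frames with prescribed frame operator and prescribed norms is connected, and observed that the real analogue can fail. We determine the exact connectivity of all of these spaces over $\R$, $\C$ and $\HH$, for every frame operator and every admissible list of norms. Over $\C$ and $\HH$ we compute the first nonzero homotopy group. Over $\R$ we classify the components: there are exactly $2^h$, distinguished by the signs of $h$ explicit minors. This gives a necessary and sufficient condition for real frame homotopy, and counts the components of every fiber of the real Schur--Horn map. We also find the exact connectivity and the components of spaces of real and complex operator-valued frames, which include fusion frames.
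\end{abstract}

\maketitle

\section{Introduction}

A finite frame is a spanning set of a Hilbert space, used in place of a basis when redundant measurements are wanted. In applications one often fixes the norms of the frame vectors, which give the power of each measurement, and the frame operator, which is matched to the noise. The frames meeting such a specification form an algebraic set. The goal of this paper is to say, for every specification, how many components this set has and how highly connected it is.

We first fix notation. Let $\K$ be $\R$, $\C$ or the quaternions $\HH$, let $d=\dim_\R\K$, and write $[m]=\{1,\dots,m\}$. A \emph{frame} of $N$ vectors in $\K^k$ is a matrix $F=[f_1|\cdots|f_N]\in\K^{k\times N}$ of rank $k$, and its \emph{frame operator} is $FF^\ast$. For a positive-definite matrix $S$ and a vector $\vec r=(r_1,\dots,r_N)$ of positive numbers, let
\[
\F^\K_S(\vec r)=\{F\in\K^{k\times N} : FF^\ast=S \text{ and } \|f_i\|^2=r_i \text{ for all } i\}.
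\]
After an orthonormal change of basis, $S$ is diagonal with entries $\lambda_1\ge\dots\ge\lambda_k>0$, and we always assume this. We set $\lambda_j=0$ for $j>k$ and abbreviate $r(I)=\sum_{i\in I}r_i$ and $\lambda(A)=\sum_{a\in A}\lambda_a$. By the Schur--Horn theorem, $\F^\K_S(\vec r)$ is nonempty exactly when $\vec r$ is \emph{admissible}, meaning that
\begin{equation}\label{eq:admissible}
r([N])=\lambda([k])\qquad\text{and}\qquad r(I)\le\lambda_1+\dots+\lambda_{|I|}\quad\text{for all } I\subset[N].
\end{equation}
When $S=\frac Nk\Id_k$ and all $r_i=1$, we get the \emph{finite unit-norm tight frames} (FUNTFs).

Larson's frame homotopy conjecture, recorded by Dykema and Strawn~\cite{DS}, concerns the connectedness of FUNTF spaces. It was settled by Cahill, Mixon and Strawn~\cite{CMS}. Needham and Shonkwiler~\cite{NS} then used symplectic geometry to show that every $\F^\C_S(\vec r)$ is connected, and later did the same for quaternionic frames~\cite{NSquat} and complex operator-valued frames~\cite{NSfusion}. They also noted that, by work of Kapovich and Millson~\cite{KM}, the space of tight frames in $\R^2$ with $\vec r=(4,4,4,1,1,1)$ is disconnected, and in~\cite{NSquat} they raised the problem of characterizing the connected real frame spaces.

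Later work has given sufficient conditions, mostly for tight frames. Caine, Needham and Shonkwiler~\cite{CNS} proved vanishing theorems for homotopy groups when $S=\Id_k$. Mare~\cite{Mare1,Mare2,Mare3} found families of connected real spaces and simply connected complex spaces. In particular, he showed that $\F^\R_{\Id_k}(\vec r)$ is connected if every $N-k$ of the $r_i$ have sum at least $1$, and he treated equal norms for a family of frame operators whose distinct eigenvalues are $1,2,3,\dots$, each repeated~\cite{Mare3}. Ballas, Karabatman, Needham and Shonkwiler~\cite{BKNS} studied the low-dimensional homotopy groups of real FUNTF spaces, relative to the ambient Stiefel and Grassmann manifolds, when $N\ge 2k$.

We will see that in general the connectivity is measured by how far the indices in~\eqref{eq:admissible} must be moved before the inequality fails. An \emph{overload} is a pair $(I,A)$, where $I\subset[N]$ and $A=\{a_1<\dots<a_m\}$ is a set of $m=|I|$ positive integers, such that $r(I)>\lambda(A)$. Its \emph{cost} is
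\[
\cost(A)=\sum_{t=1}^m(a_t-t).
\]
Let $c$ be the least cost of an overload and let $\nu$ be the number of overloads of cost $c$. The inequalities in~\eqref{eq:admissible} say that $c\ge1$. Overloads of cost $1$ correspond to the nonempty sets $I$ with
\[
r(I)>\lambda_1+\dots+\lambda_{m-1}+\lambda_{m+1},\qquad m=|I|.
\]
We call these sets \emph{heavy}, and let $h$ be their number. If $I$ is heavy, then $\lambda_m>\lambda_{m+1}$ by~\eqref{eq:admissible}, so $m\le k$. For a real or complex $k\times N$ matrix $F$, let $p_I(F)$ be the minor with rows $[m]$ and columns $I$. As usual, $(-1)$-connected means nonempty.

\begin{maintheorem}
Let $S$ be any frame operator and let $\vec r$ be admissible.
\begin{enumerate}
\item[(a)] For $\K=\R,\C,\HH$, the space $\F^\K_S(\vec r)$ is $(dc-2)$-connected and is not $(dc-1)$-connected.
\item[(b)] For $\K=\C,\HH$, we have $\pi_{dc-1}(\F^\K_S(\vec r))\cong\Z^\nu$. In particular, $\pi_1(\F^\C_S(\vec r))\cong\Z^h$.
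\item[(c)] The space $\F^\R_S(\vec r)$ has exactly $2^h$ path components. The minors $p_I$ with $I$ heavy never vanish on it, and each choice of their signs occurs on exactly one component.
\end{enumerate}
\end{maintheorem}

Thus, if $r_1\ge\dots\ge r_N$, the real frame space is connected if and only if the complex one is simply connected, if and only if
\begin{equation}\label{eq:criterion}
r_1+\dots+r_m\le\lambda_1+\dots+\lambda_{m-1}+\lambda_{m+1}\qquad\text{for } 1\le m\le k.
\end{equation}
For $S=\Id_k$ this is Mare's sufficient condition, which is therefore also necessary. In the example $\vec r=(4,4,4,1,1,1)$ the heavy sets are the three pairs of long vectors, so there are eight components. For FUNTFs with $N>k$ we will find that $c=\min(k,N-k)$.

Our method also applies when the vectors $f_i$ are replaced by matrices $F_i\in\K^{k\times n_i}$ with $1\le n_i\le k$. Let $R_i$ be diagonal with entries $r_{i1}\ge\dots\ge r_{in_i}>0$, and consider the space of \emph{operator-valued frames}
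\[
\F^\K_S(\vec R)=\{F=[F_1|\cdots|F_N] : FF^\ast=S\text{ and }F_i^\ast F_i=R_i\text{ for all }i\}.
\]
When the $R_i$ are scalar, these are weighted fusion frames with an orthonormal basis chosen in each subspace. Put $r_{ij}=0$ for $j>n_i$ and $r_i(A)=\sum_{a\in A}r_{ia}$. The role of~\eqref{eq:admissible} is now played by the \emph{Horn inequalities}
\begin{equation}\label{eq:horn}
r_1(A_1)+\dots+r_N(A_N)\le\lambda(A_0),
\end{equation}
indexed by certain tuples of subsets of $[k]$ which we recall in Section~\ref{sec:horn}. A \emph{shift} of such an inequality lowers one index on the left by $1$ or raises one index on the right by $1$, keeping the indices of each set distinct and in $[k]$.

\begin{thm}\label{thm:general}
Suppose that $\F^\C_S(\vec R)$ is nonempty. Let $c_0\le\infty$ be the least number of shifts which turns some Horn inequality into a false inequality, and let $c=\min(c_0,\,k+1-\max_i n_i)$.
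\begin{enumerate}
\item[(a)] For $\K=\R,\C$, the space $\F^\K_S(\vec R)$ is $(dc-2)$-connected and is not $(dc-1)$-connected.
\item[(b)] Let $p_1,\dots,p_h$ be real irreducible equations of the unstable hypersurfaces defined in Section~\ref{sec:hypersurfaces}. Their signs give a bijection $\pi_0(\F^\R_S(\vec R))\to\{\pm1\}^h$, and their winding numbers give an isomorphism $\pi_1(\F^\C_S(\vec R))\to\Z^h$.
\end{enumerate}
\end{thm}

The strategy is to replace a frame space by the open set of semistable matrices and then study the complement. This strategy goes back to Kirwan~\cite{Kirwan}. It was applied to tight frames in~\cite{CNS}, and in~\cite{BKNS} the complement is described for FUNTFs as a union of Schubert varieties. What we add is the exact codimension for arbitrary data, the sharpness of the resulting bound, the first nonzero group, and above all the analysis of codimension one, where general position gives no information.

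Section~\ref{sec:basic} collects the topological tools and Section~\ref{sec:semistable} introduces semistable matrices. In Section~\ref{sec:frames} we prove the Main Theorem by explicit linear algebra and apply it to FUNTFs and to the Schur--Horn map. We prove Theorem~\ref{thm:general} in Section~\ref{sec:general}, and list what remains open in Section~\ref{sec:discussion}.

\section{Basic Concepts from Real Algebraic Geometry}\label{sec:basic}

We refer to~\cite{BCR} for the dimension theory and triangulation of semialgebraic sets. A semialgebraic set is a finite union of smooth submanifolds, so transversality gives the following standard fact.

\begin{lem}[General Position]\label{lem:position}
Let $O\subset\R^s$ be open and let $Z\subset\R^s$ be a closed semialgebraic set such that $Z\cap O$ has codimension at least $q$. Then $\pi_j(O\setminus Z)\to\pi_j(O)$ is bijective for $j\le q-2$ and surjective for $j=q-1$.
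\end{lem}

To show that such a bound is sharp we use Alexander duality. For a closed semialgebraic set $Z\subsetneq\R^s$ and any coefficient group, it states that
\begin{equation}\label{eq:alexander}
\widetilde H_{q-1}(\R^s\setminus Z)\cong H^{s-q}_{\mathrm{cpt}}(Z),
\end{equation}
where the right side is cohomology with compact supports.

\begin{thm}[Borel--Haefliger~\cite{BH}; see also {\cite[Chapter 11]{BCR}}]\label{thm:BH}
A nonempty real algebraic set $Z$ has a nonzero mod $2$ fundamental class in Borel--Moore homology. In particular, $H^{\dim Z}_{\mathrm{cpt}}(Z;\Z/2)\neq0$.
\end{thm}

Together, these three statements give the following.

\begin{prop}\label{prop:exact}
If $Z\subset\R^s$ is a nonempty real algebraic set of codimension $q\ge1$, then $\R^s\setminus Z$ is $(q-2)$-connected and is not $(q-1)$-connected.
\end{prop}

\section{Semistable Matrices}\label{sec:semistable}

In this section we show that $\F=\F^\K_S(\vec R)$ is homotopy equivalent to an open subset of $\K^{k\times n}$, where $n=\sum n_i$. Ordinary frames are the case $n_i=1$. We assume that $S$ and the $R_i$ satisfy $\sum_j\lambda_j=\sum_{i,j}r_{ij}$. Over $\HH$, scalars act on column vectors from the right.

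The stability condition below is of the type studied by King~\cite{King} and Klyachko~\cite{Klyachko}, and the equivalence is a form of the theory of Kempf--Ness~\cite{KN} and Kirwan~\cite{Kirwan} (see also~\cite{Lerman}). We include a proof because we need all three fields, irrational data and singular level sets.

\subsection{Systems of Subspaces}

Let $\K^j\subset\K^{n_i}$ be the span of the first $j$ basis vectors, and let $L_j\subset\K^k$ be the subspace on which the first $j$ coordinates vanish. Put $\delta_j=\lambda_j-\lambda_{j+1}$ for $j\le k$ and $\delta_{ij}=r_{ij}-r_{i,j+1}$ for $j\le n_i$. These numbers are nonnegative.

A \emph{system} is a tuple $\E=(E;E_1,\dots,E_N)$ of subspaces $E\subset\K^k$ and $E_i\subset\K^{n_i}$. Its \emph{degree} is
\[
\deg\E=\sum_{i,j}\delta_{ij}\dim(E_i\cap\K^j)+\sum_j\delta_j\dim(E\cap L_j)-\lambda_1\dim E.
\]
On each product of Grassmannians the degree is upper semicontinuous and takes finitely many values. Taking sums and intersections componentwise, we have
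\begin{equation}\label{eq:super}
\deg(\E+\E')+\deg(\E\cap\E')\ge\deg\E+\deg\E',
\end{equation}
because each function $E\mapsto\dim(E\cap W)$ satisfies this inequality and $E\mapsto\dim E$ satisfies it with equality.

A matrix $V=[V_1|\cdots|V_N]\in\K^{k\times n}$ \emph{preserves} $\E$ if $V_iE_i\subset E$ for all $i$. It is \emph{unstable} if it preserves a system of positive degree, and \emph{semistable} otherwise. Let $Z=Z_\K$ be the set of unstable matrices and let $\Omega$ be its complement. Since Grassmannians are compact, $Z$ is closed.

Let $B$ be the group of tuples $(b_0,b_1,\dots,b_N)$, with $b_0\in\GL_k(\K)$ lower triangular and $b_i\in\GL_{n_i}(\K)$ upper triangular. It acts on matrices by $V_i\mapsto b_0V_ib_i^{-1}$ and on systems by $\E\mapsto(b_0E;b_1E_1,\dots,b_NE_N)$. This action preserves degree, so $Z$ and $\Omega$ are $B$-invariant.

If some $V_i$ is not injective, then $V$ is unstable: take $E_i=\ker V_i$ and all other subspaces zero. Suppose instead that all blocks are injective, and let $(W_\alpha,\kappa_\alpha)$ run through the weighted subspaces $(V_i\K^j,\delta_{ij})$ and $(L_j,\delta_j)$. For a given $E$, the best choice of $E_i$ is $V_i^{-1}E$. Hence $V$ is semistable if and only if
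\begin{equation}\label{eq:Delta}
\Delta_V(E):=\sum_\alpha\kappa_\alpha\dim(E\cap W_\alpha)-\lambda_1\dim E\le0\qquad\text{for all }E\subset\K^k.
\end{equation}
Note that $\Delta_V(0)=\Delta_V(\K^k)=0$.

\subsection{The Retraction}

Regard $\K^k$ as a real Euclidean space, so that traces and volumes are real. Let $P_W$ be the orthogonal projection onto $W$, and let $\vol(g|W)$ be the factor by which $g$ scales volume on $W$. For $V$ with injective blocks and $g\in\GL_k(\K)$, define
\[
\mu_V(g)=\sum_\alpha\kappa_\alpha P_{gW_\alpha}-\lambda_1\Id_k,\qquad
\phi_V(g)=\sum_\alpha\kappa_\alpha\log\vol(g|W_\alpha)-\lambda_1\log\vol(g|\K^k).
\]
For self-adjoint $X$, differentiating a Gram determinant gives
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\phi_V(e^{sX}g)=\tr\bigl(X\mu_V(e^{sX}g)\bigr).
\end{equation}
Moreover, $\phi_V(e^{sX}g)$ is convex in $s$. Indeed, the last term of $\phi_V$ is affine in $s$, and the Cauchy--Binet formula in an eigenbasis of $X$ writes $\vol(e^{sX}g|W)^2$ as a nonnegative combination of exponentials in $s$, which is log-convex.

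\begin{lem}\label{lem:bounded}
If $V$ is semistable, then $\phi_V$ is bounded below.
\end{lem}

\begin{proof}
By the singular value decomposition, it suffices to bound $\phi_V(e^xu^\ast)$ for $u$ unitary and $x$ real diagonal with $x_1\le\dots\le x_k$. By compactness, it suffices to do so for $u$ near a fixed $u_0$.

Let $U_m$ be the span of the first $m$ columns of $u_0$. For a subspace $W$, let $J=\{m: W\cap U_m\ne W\cap U_{m-1}\}$. The last nonzero coordinate of any nonzero vector of $u_0^\ast W$ has index in $J$, so the coordinate projection $u_0^\ast W\to\K^J$ is an isomorphism. For $u$ near $u_0$, the projection $u^\ast W\to\K^J$ therefore scales volume by at least some fixed $\epsilon>0$. Coordinate projection commutes with $e^x$ and does not increase volume, so
\[
\log\vol(e^xu^\ast|W)-\log\epsilon\ \ge\ d\sum_{m\in J}x_m= d\Bigl(x_k\dim W-\sum_{m<k}(x_{m+1}-x_m)\dim(W\cap U_m)\Bigr).
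\]
For $W=\K^k$ this is an equality with $\epsilon=1$. Summing with the weights, we find a constant $C$ independent of $x$ such that
\[
\phi_V(e^xu^\ast)\ge d\Bigl(x_k\Delta_V(\K^k)-\sum_{m<k}(x_{m+1}-x_m)\Delta_V(U_m)\Bigr)-C\ge-C.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:retract}
We have $\F\subset\Omega$, and the inclusion is a homotopy equivalence.
\end{prop}

\begin{proof}
Let $M$ be the compact manifold of matrices with $V_i^\ast V_i=R_i$ for all $i$. For $V\in M$ we have $V_iV_i^\ast=\sum_j\delta_{ij}P_{V_i\K^j}$, while $S=\lambda_1\Id_k-\sum_j\delta_jP_{L_j}$. Thus
\[
\mu_V(\Id_k)=VV^\ast-S.
\]
Since $\tr(P_EP_W)\ge d\dim(E\cap W)$, every $V\in\F$ satisfies $d\Delta_V(E)\le\tr(P_E\,\mu_V(\Id_k))=0$. Hence $\F\subset\Omega$.

The Gram--Schmidt process factors injective blocks uniquely as $V_i=\rho(V)_ib_i$, with $\rho(V)\in M$ and $b_i$ upper triangular with positive diagonal. Moving each $b_i$ linearly to the identity is a deformation retraction of $\Omega$ onto $\Omega\cap M$. It remains to compare $\Omega\cap M$ with $\F$.

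For $V\in\Omega\cap M$, solve $\dot g=-\mu_V(g)g$ with $g(0)=\Id_k$. As $\mu_V$ is bounded, the solution exists for all $t\ge0$, and it is continuous in $(t,V)$. Apply~\eqref{eq:derivative} with $X=-\mu_V(g)$, and write $\|X\|^2=\tr X^2$. This gives
\[
\frac{d}{dt}\phi_V(g)=-\|\mu_V(g)\|^2,\qquad \frac{d}{dt}\|\mu_V(g)\|^2=-2\left.\frac{d^2}{ds^2}\right|_{s=0}\phi_V(e^{sX}g)\le0.
\]
So $\|\mu_V(g(t))\|^2$ is nonincreasing, and it is integrable by Lemma~\ref{lem:bounded}. It therefore tends to $0$.

Factor $g(t)=u(t)b(t)$, with $u(t)$ unitary and $b(t)$ lower triangular with positive diagonal, and put $H_t(V)=\rho(b(t)V)$. Then $H_t$ is a homotopy of self-maps of $\Omega\cap M$ which starts at the identity and fixes $\F$. Since $b(t)$ preserves each $L_j$,
\[
H_t(V)H_t(V)^\ast-S=\mu_V(b(t))=u(t)^\ast\mu_V(g(t))u(t).
\]
The norm of this matrix decreases to $0$, and by Dini's theorem it does so uniformly on compact subsets of $\Omega\cap M$.

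The pair $(M,\F)$ can be triangulated, so $\F$ has a neighborhood in $\Omega\cap M$ which strongly deformation retracts onto it. By compactness of $M$, this neighborhood contains every $V\in M$ for which $\|VV^\ast-S\|$ is small enough. Hence, for every $q\ge0$, every map of a $q$-disk into $\Omega\cap M$ with boundary in $\F$ can be deformed into $\F$ relative to its boundary. The inclusion is thus a weak equivalence, and Whitehead's theorem completes the proof.
\end{proof}

\section{Frames with Prescribed Norms}\label{sec:frames}

In this section all $n_i=1$ and $\vec r$ is admissible. Our goals are: (i) to show that the cost of an overload is the codimension of a piece of $Z$; (ii) to understand the pieces of cost $1$; and (iii) to deduce the Main Theorem.

\subsection{The Unstable Matrices}

Let $V_I$ be the submatrix of $V$ with columns $I$, and let $V_{[j],I}$ consist of its first $j$ rows. A system now amounts to a subspace $E$ and a set $I=\{i:E_i\neq0\}$. Its degree is $r(I)-\sum_j\delta_j\dim\bigl(E/(E\cap L_j)\bigr)$, which among systems preserved by $V$ is largest when $E$ is the column span of $V_I$. So $V$ is unstable exactly when
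\begin{equation}\label{eq:rank}
r(I)>\sum_{j=1}^k\delta_j\rank V_{[j],I}\qquad\text{for some }I\subset[N].
\end{equation}
In particular, $Z$ is a finite union of sets defined by upper bounds on ranks, so it is real algebraic.

Let $T\subset[k]$ index the rows of $V_I$ which are not (left) linear combinations of earlier rows. Then $\rank V_{[j],I}=|T\cap[j]|$, so the right side of~\eqref{eq:rank} is $\lambda(T)$. Enlarge $T$ to a set $A(V,I)$ of size $|I|$ by adjoining $k+1,k+2,\dots$ as needed, and call sets of this form \emph{packed}. Then $Z$ is the union of the sets
\[
\Sigma(I,A)=\{V: A(V,I)=A\}
\]
over all overloads $(I,A)$ with $A$ packed. Every overload of cost $c$ is packed, since otherwise packing it would lower its cost without changing $\lambda(A)$.

\begin{lem}\label{lem:strata}
Let $(I,A)$ be a packed overload. Then $\Sigma(I,A)$ has real codimension $d\cdot\cost(A)$ and is homeomorphic to a nonempty open subset of a Euclidean space, which is connected if $\K\ne\R$. Any other point of its closure lies in $\Sigma(I,A')$ for an overload of greater cost.
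\end{lem}

\begin{proof}
Let $m=|I|$, $T=A\cap[k]$ and $\ell=|T|$. A matrix $V$ lies in $\Sigma(I,A)$ if and only if $V_I=XY$, where $Y\in\K^{\ell\times m}$ has rank $\ell$ and $X\in\K^{k\times\ell}$ is in reduced column echelon form with pivot rows $T$. This factorization is unique and continuous. Column $t$ of $X$ has $k-a_t-(\ell-t)$ free entries, so the codimension over $\K$ is
\[
km-\ell m-\sum_{t\le\ell}\bigl(k-\ell-(a_t-t)\bigr)=(k-\ell)(m-\ell)+\sum_{t\le\ell}(a_t-t).
\]
This equals $\cost(A)$, because $a_t-t=k-\ell$ for $t>\ell$. The matrices $Y$ of rank less than $\ell$ have real codimension at least $d$, which gives connectedness when $d\geq2$.

Ranks can only drop in a limit, so a limit point has $|A'\cap[j]|\le|A\cap[j]|$ for all $j$. This means that $a'_t\ge a_t$ for all $t$, and the last claim follows.
\end{proof}

\begin{lem}\label{lem:intersections}
If $(I,A)$ and $(J,A')$ are distinct overloads of cost $c$, then $\Sigma(I,A)\cap\Sigma(J,A')$ has real codimension at least $d(c+1)$.
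\end{lem}

\begin{proof}
If $I=J$, the intersection is empty. Otherwise we may assume that there is some $i\in J\setminus I$. Let $j$ be the least positive integer not in $A'$. Then $j\le|J|$ because $c>0$, and $j\le k$ because $\lambda(A')<r(J)\le\lambda([k])$. On $\Sigma(J,A')$, the first $j-1$ rows of $V_J$ are independent and row $j$ is a combination of them.

In the coordinates $(X,Y)$ of the previous proof, those $j-1$ rows are rows of $Y$. Since $j-1\le|J|-1$, the part of $\Sigma(J,A')$ where they become dependent on deleting column $i$ has codimension at least $d$ in $\Sigma(J,A')$. Away from this part, the $(j,i)$ entry of $V$ is determined by the other entries. Forgetting this entry therefore maps the rest of the intersection injectively into the image of $\Sigma(I,A)$. That image has dimension $\dim_\R\Sigma(I,A)-d$, since column $i$ is unconstrained on $\Sigma(I,A)$.
\end{proof}

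\subsection{Heavy Sets}

Fixing the signs of an arbitrary collection of minors can produce an empty or disconnected set. This does not happen for the heavy minors, because admissibility forces heavy sets to be almost nested.

\begin{lem}\label{lem:nested}
Heavy sets of different sizes are nested, and distinct heavy sets of the same size $m$ have $m-1$ elements in common.
\end{lem}

\begin{proof}
Write $\Lambda_j=\lambda([j])$, which is concave in $j$. Let $I$ and $J$ be heavy, with $m=|I|\le|J|=\ell$ and $t=|I\setminus J|\ge1$. Applying~\eqref{eq:admissible} to $I\cap J$ and $I\cup J$ gives
\[
\Lambda_{m-t}+\Lambda_{\ell+t}\ \ge\ r(I)+r(J)\ >\ \Lambda_{m-1}+\Lambda_{\ell+1}+(\lambda_{m+1}-\lambda_\ell).
\]
By concavity the left side is at most $\Lambda_{m-1}+\Lambda_{\ell+1}$. So $\lambda_{m+1}<\lambda_\ell$, which forces $\ell=m$. If $t\ge2$, the left side is at most $\Lambda_{m-1}+\Lambda_{m+1}+(\lambda_{m+2}-\lambda_{m-1})$. This is impossible, since $\lambda_{m+2}-\lambda_{m-1}\le\lambda_{m+1}-\lambda_m$.
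\end{proof}

\begin{prop}\label{prop:minors}
Let $\K=\R$ or $\C$, and let $\mathcal H$ be a family of nonempty subsets of $[N]$, of size at most $k$, with the two properties in Lemma~\ref{lem:nested}. Let $O\subset\K^{k\times N}$ be the set where $p_I\ne0$ for all $I\in\mathcal H$. Then the map
\[
p=(p_I)_{I\in\mathcal H}:O\to(\K^\times)^{\mathcal H}
\]
is bijective on $\pi_0$ if $\K=\R$, and is an isomorphism on $\pi_1$ if $\K=\C$.
\end{prop}

\begin{proof}
We use induction on $|\mathcal H|$, the empty family being trivial. Let $J\in\mathcal H$ have the least size $m$. Reordering the columns changes minors only by fixed signs, so we may assume that $J=[m]$. Matrices with $p_J\ne0$ are uniquely of the form
\[
V=\begin{pmatrix}W&WX\\ C&Y+CX\end{pmatrix},
\]
with $W\in\GL_m(\K)$ and $X,C,Y$ arbitrary. In these coordinates $p_J=\det W$. Any other $I\in\mathcal H$ of size $m$ is obtained from $J$ by one exchange, so $p_I$ is $\pm\det W$ times an entry of $X$, and different sets give different entries. Any larger $I\in\mathcal H$ contains $J$, and column operations give $p_I(V)=\det W\cdot p_{I\setminus J}(Y)$. These sets $I\setminus J$ again have the two properties.

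Compose $p$ with the homeomorphism of $(\K^\times)^{\mathcal H}$ which divides the other coordinates by $\pm p_J$. The result is the product of $\det:\GL_m(\K)\to\K^\times$, identity maps of copies of $\K^\times$, the corresponding map for $Y$, and the map from a vector space to a point. Each factor has the required property.
\end{proof}

\subsection{Proof of the Main Theorem}

By Proposition~\ref{prop:retract}, we may replace $\F^\K_S(\vec r)$ by $\Omega$ throughout.

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:strata}, the real algebraic set $Z$ is nonempty and has codimension exactly $dc$. Part~(a) follows from Proposition~\ref{prop:exact}.

Next let $\K=\R$ or $\C$, and let $I$ be heavy of size $m$. We have $p_I(V)=0$ if and only if $A(V,I)\neq[m]$, and in that case
\[
\lambda(A(V,I))\le\lambda_1+\dots+\lambda_{m-1}+\lambda_{m+1}<r(I).
\]
Thus $\{p_I=0\}$ lies in $Z$, and it contains the set $\Sigma(I,A)$ of cost $1$. If $O$ is the set where no heavy minor vanishes, it follows that $\Omega=O\setminus Z$ and that $Z\cap O$ has real codimension at least $2d$. By Lemma~\ref{lem:position}, the inclusion $\Omega\subset O$ is bijective on $\pi_0$ over $\R$ and on $\pi_1$ over $\C$. Lemma~\ref{lem:nested} and Proposition~\ref{prop:minors} now give part~(c) and the isomorphism $\pi_1(\F^\C_S(\vec r))\cong\Z^h$. The latter is part~(b) when $\K=\C$ and $c=1$.

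In the other cases of~(b) we have $d\ge2$ and $dc-1\ge3$. Let $s=\dim_\R Z$. Part~(a), the Hurewicz theorem and~\eqref{eq:alexander} give $\pi_{dc-1}(\Omega)\cong H^s_{\mathrm{cpt}}(Z;\Z)$. Let $Z_0$ be the closure of the union of all the $\Sigma(I,A)$ of cost greater than $c$ and all pairwise intersections of those of cost $c$. By Lemmas~\ref{lem:strata} and~\ref{lem:intersections}, $\dim Z_0\le s-d\le s-2$. The long exact sequence of the pair therefore gives $H^s_{\mathrm{cpt}}(Z;\Z)\cong H^s_{\mathrm{cpt}}(Z\setminus Z_0;\Z)$.

Now $Z\setminus Z_0$ is the disjoint union of the $\nu$ sets $\Sigma(I,A)\setminus Z_0$ of cost $c$. By Lemma~\ref{lem:strata}, each is closed in $Z\setminus Z_0$ and is an orientable $s$-manifold, and each is connected by Lemma~\ref{lem:position}. Hence the group is $\Z^\nu$.
\end{proof}

\subsection{FUNTFs and the Schur--Horn Map}

We record two special cases. The first should be compared with the results of~\cite{CNS,Mare2}, and with those of~\cite{BKNS} for real frames with $N\ge2k$.

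\begin{cor}\label{cor:funtf}
For FUNTFs with $1\le k<N$ we have $c=\min(k,N-k)$. If $c\geq2$ and $N=2k$, then $\nu=2N$. If $c\ge2$ and $N=2k\pm1$, then $\nu=N(N+1)/2$. In all other cases $\nu=N$.
\end{cor}

\begin{proof}
Let $\ell=N-k$ and $s=\min(k,\ell)$. Suppose that the packed set $A$ omits $x$ elements of $[k]$ and has $y$ elements above $k$, so that $|I|=k-x+y\le N$. Then $(I,A)$ is an overload exactly when $x/k+y/\ell>1$. This forces $x,y\ge1$ and $x+y>s$, so
\[
\cost(A)\ge xy\ge x+y-1\ge s.
\]
Equality holds exactly when $A\cap[k]=[k-x]$ and $(x,y)$ is $(s,1)$ or $(1,s)$.

If $k\le\ell$, then $(k,1)$ always gives overloads, with $|I|=1$. For $k\geq2$, the pair $(1,k)$ does so exactly when $\ell\le k+1$, with $|I|=2k-1$. If $\ell<k$, then $(1,\ell)$ always gives overloads, with $|I|=N-1$. For $\ell\ge2$, the pair $(\ell,1)$ does so exactly when $k=\ell+1$, with $|I|=2$. Counting the sets $I$ gives $\nu$.
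\end{proof}

\begin{cor}\label{cor:schurhorn}
Let $\lambda_1\ge\dots\ge\lambda_N$ be real numbers which majorize $r_1\ge\dots\ge r_N$. For $1\le m<N$, let $h_m$ be the number of $m$-element sets $I$ with $r(I)>\lambda_1+\dots+\lambda_{m-1}+\lambda_{m+1}$. Then the space of real symmetric matrices with spectrum $\lambda$ and diagonal $\vec r$ has exactly $\prod_m2^{\max(h_m-1,0)}$ components. It is connected if and only if
\[
r_1+\dots+r_{m-1}+r_{m+1}\le\lambda_1+\dots+\lambda_{m-1}+\lambda_{m+1}\qquad\text{for }1\le m<N.
\]
\end{cor}

\begin{proof}
Adding a multiple of the identity, we may assume that $\lambda_N>0$ and take $k=N$. The map $F\mapsto F^\ast F$ identifies our space with $\F^\R_S(\vec r)/G$, where $G$ is the group of orthogonal matrices commuting with $S$. So we must count $G$-orbits of sign vectors.

If there is a heavy set of size $m$, then $\lambda_m>\lambda_{m+1}$, so each $g\in G$ preserves $\R^m$ and its orthogonal complement. Hence $g$ multiplies all the heavy minors of size $m$ by $\det(g|_{\R^m})$, and these determinants can be chosen independently for the different sizes. The only heavy set of size $N$ is $[N]$, so the count follows. Finally, $h_m\le1$ exactly when the second largest of the sums $r(I)$ with $|I|=m$ obeys the stated bound.
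\end{proof}

\section{The General Case}\label{sec:general}

We now allow arbitrary $n_i$ and assume that $\F^\C_S(\vec R)$ is nonempty, so that $Z_\C\ne\C^{k\times n}$. The plan is the same as before, but $Z$ is no longer described by minors of $V$. We will compute its codimension with Schubert varieties, and replace Proposition~\ref{prop:minors} by an argument which removes one hypersurface at a time. Unless stated otherwise, we work over $\C$.

By column reduction, each $B$-orbit of systems is a product of Schubert cells and contains exactly one \emph{coordinate system}, that is, one made of coordinate subspaces. For a coordinate system $\E$, let $Y(\E)$ be the set of matrices which preserve some system in the closure $\overline{B\E}$. This is the image under a proper map of a vector bundle over $\overline{B\E}$, so it is a closed irreducible variety. By semicontinuity, $Z_\C$ is the union of the $Y(\E)$ with $\deg\E>0$.

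For unstable $V$, consider the systems of maximal degree among those that $V$ preserves. By~\eqref{eq:super} they are closed under sums, so one of them contains all the others. We call it $\E(V)$. This is the familiar construction behind the Harder--Narasimhan filtration (see~\cite{AB}).

\begin{lem}\label{lem:real}
We have $Z_\R=Z_\C\cap\R^{k\times n}$, and real points are Zariski dense in every irreducible component of $Z_\C$. In particular, the real codimension of $Z_\R$ equals the complex codimension of $Z_\C$.
\end{lem}

\begin{proof}
Complexifying a system does not change its degree, so $Z_\R\subset Z_\C$. If $V\in Z_\C$ is real, then $\E(V)$ is invariant under conjugation and hence real, so $V\in Z_\R$. Finally, the action map $B\times\{V: V\text{ preserves }\E\}\to Y(\E)$ has dense image and takes real points to real points, and real points are Zariski dense in its domain.
\end{proof}

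\subsection{Shifting Horn Inequalities}\label{sec:horn}

For a complete flag $G=(G_j)$ in $\C^k$ and an $m$-element set $A\subset[k]$, the associated \emph{Schubert variety} is
\[
X_A(G)=\{E\in\mathrm{Gr}_m(\C^k):\dim(E\cap G_j)\ge|A\cap[j]|\text{ for all }j\}.
\]
Let $\vec A=(A_0,\dots,A_N)$ be a tuple of $m$-element subsets of $[k]$ with $0<m<k$, and put $A_0^\vee=\{k+1-a:a\in A_0\}$. Let $\Gamma(\vec A)$ be the set of tuples of flags $(G^0,\dots,G^N)$ such that
\[
X_{A_0^\vee}(G^0)\cap X_{A_1}(G^1)\cap\dots\cap X_{A_N}(G^N)\ne\emptyset.
\]
We call~\eqref{eq:horn} a \emph{Horn inequality} when $\Gamma(\vec A)$ contains every tuple of flags. Equivalently, the product of the corresponding Schubert classes is nonzero, which can be decided by the Littlewood--Richardson rule; see~\cite{Fulton}.

The next lemma uses the standard device of moving one subspace of a flag at a time. Loci $\Gamma(\vec A)$ obtained by a single shift were used by Belkale~\cite{Belkale}, and codimensions of unstable loci in flag varieties were studied by Sepp\"anen and Tsanov~\cite{ST}.

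\begin{lem}\label{lem:shifts}
The codimension of $\Gamma(\vec A)$ is the least number of shifts needed to reach $\vec A$ from the index tuple of a Horn inequality.
\end{lem}

\begin{proof}
For fixed $E$, the flags $G$ with $E\in X_A(G)$ form a Schubert variety in the flag manifold. So $\Gamma(\vec A)$ is the image of a bundle over the Grassmannian whose fiber is a product of Schubert varieties. It is therefore nonempty, closed and irreducible.

Fix $i\in\{0,\dots,N\}$ and $0<j<k$, and let $\sigma_{ij}\Gamma(\vec A)$ consist of the tuples obtained from those in $\Gamma(\vec A)$ by changing $G^i_j$. Forgetting $G^i_j$ is a $\mathbb P^1$-bundle, so this operation either does nothing or raises the dimension by exactly $1$.

Let $A$ be the set attached to $G^i$, namely $A_i$ or $A_0^\vee$, and put $\alpha_l=|A\cap[l]|$. Define $A'$ by replacing $j$ with $j+1$ if $j\in A$ and $j+1\notin A$, and let $A'=A$ otherwise. These replacements are precisely the inverses of shifts. The conditions defining $X_A(G)$ and $X_{A'}(G)$ agree for $l\neq j$. If $E$ satisfies these common conditions, then
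\begin{align*}
\dim(E\cap G_j)&\ge\max(\alpha_{j-1},\alpha_{j+1}-1)=|A'\cap[j]|&&\text{for every choice of }G_j,\\
\dim(E\cap G_j)&\ge\min(\alpha_{j-1}+1,\alpha_{j+1})\ge\alpha_j&&\text{for some choice of }G_j.
\end{align*}
Hence $\sigma_{ij}\Gamma(\vec A)=\Gamma(\vec A')$, where $\vec A'$ is the modified tuple.

It follows that undoing a shift lowers the codimension by at most $1$. Any two flags are joined by a sequence of changes of one subspace, so if the codimension is positive, then some $\sigma_{ij}$ enlarges $\Gamma(\vec A)$, and undoing the corresponding shift lowers it by exactly $1$.
\end{proof}

\begin{prop}\label{prop:codim}
The codimension of $Z_\C$ is $c=\min(c_0,\,k+1-\max_in_i)$.
\end{prop}

\begin{proof}
The matrices for which $V_i$ is not injective lie in $Z_\C$ and have codimension $k+1-n_i$. If all blocks are injective, set $G^0_j=L_{k-j}$ and let $G^i$ be any complete flag extending $(V_i\C^j)_j$. For $E$ in the intersection of Schubert varieties above,
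\[
\Delta_V(E)\ge r_1(A_1)+\dots+r_N(A_N)-\lambda(A_0),
\]
with equality when the index sets record exactly where the dimensions $\dim(E\cap G^i_j)$ jump. By~\eqref{eq:Delta}, $V$ is unstable if and only if its flags lie in some $\Gamma(\vec A)$ for which~\eqref{eq:horn} is false.

The union of these $\Gamma(\vec A)$ has codimension $c_0$ by Lemma~\ref{lem:shifts}. It is $\GL_k$-invariant, so fixing $G^0$ does not change its codimension. The maps from $\GL_k^N$ to tuples of flags and to tuples of injective blocks are surjective submersions, under which this locus and the unstable set have the same preimage. So the unstable matrices with injective blocks have codimension $c_0$.
\end{proof}

\subsection{Unstable Hypersurfaces}\label{sec:hypersurfaces}

An \emph{unstable hypersurface} is an irreducible component $D$ of $Z_\C$ of codimension $1$. By the preceding proof, these come from the square blocks, through $\det V_i=0$, and from the false inequalities which are one shift away from a Horn inequality; several inequalities may give the same $D$. By Lemma~\ref{lem:real}, $D$ has an irreducible equation $p_D$ with real coefficients. Since $B$ is connected, it preserves $D$ and acts on $p_D$ by a character.

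The set of matrices preserving some system in a given $B$-orbit is constructible, and these finitely many conditions determine the orbit of $\E(V)$. Hence there are a coordinate system $\E_D$ and a dense, Zariski open, $B$-invariant subset $D^\circ\subset D$, consisting of smooth points of $Z_\C$, such that $\E(V)\in B\E_D$ for $V\in D^\circ$. Since $D^\circ\subset Y(\E_D)\subset Z_\C$ and $Y(\E_D)$ is irreducible, we have $D=Y(\E_D)$.

Write $\E_D=(E;E_1,\dots,E_N)$, with $E=\C^A$ and $\bigoplus E_i=\C^I$ for sets $A\subset[k]$ and $I\subset[n]$. We split matrices into blocks
\[
(x,y,w,z)=(V_{A,I},\,V_{A,I^c},\,V_{A^c,I},\,V_{A^c,I^c}),
\]
so that $V$ preserves $\E_D$ exactly when $w=0$. Let $\gamma(t)\in B$ scale $\C^A$ and $\C^I$ by $t$ and fix the other basis vectors. Then
\[
\gamma(t)(x,y,w,z)=(x,ty,t^{-1}w,z).
\]
Finally, let $\dim\E$ denote the sum of the dimensions of the subspaces in a system $\E$.

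\begin{lem}\label{lem:slide}
Let $\D$ be a set of unstable hypersurfaces, and let $D\in\D$ minimize $(\deg\E_D,\dim\E_D)$ in lexicographic order. Suppose that $V=(x,y,0,z)\in D^\circ$ has $\E(V)=\E_D$. Then there is a block $w_0$, real if $V$ is real, such that the matrices
\[
V(t,\epsilon)=(x,ty,\epsilon w_0,z)
\]
lie on no member of $\D$ for $|t|\le1$ and all sufficiently small $\epsilon\ne0$. The line $\epsilon\mapsto V(1,\epsilon)$ is transverse to $D$ at $V$.
\end{lem}

\begin{proof}
Put $V_0=(x,0,0,z)$.

\emph{Step 1: $\E(V_0)=\E_D$.} Suppose that $V_0$ preserves $\E$. Then it preserves $\E\cap\E_D$ and $\E+\E_D$. So does $V$, because $V-V_0$ vanishes on $\C^I$ and has image in $\C^A$. By~\eqref{eq:super},
\[
\deg\E+\deg\E_D\le\deg(\E\cap\E_D)+\deg(\E+\E_D)\le2\deg\E_D.
\]
Thus $\deg\E\le\deg\E_D$. In case of equality, $\E+\E_D$ has maximal degree for $V$, so $\E\subset\E_D$.

\emph{Step 2: no $V(t,0)$ lies on another $D'\in\D$.} For $t\ne0$ we have $V(t,0)=\gamma(t)V\in D^\circ$, so only $V_0$ is in question. Suppose that $V_0$ preserves some $\E\in\overline{B\E_{D'}}$. Then $\deg\E\ge\deg\E_{D'}\ge\deg\E_D$. By Step~1 these degrees are equal and $\E\subset\E_D$. The choice of $D$ now gives $\dim\E=\dim\E_{D'}\ge\dim\E_D$, so $\E=\E_D$. But then $V$ preserves $\E$, so $V\in D'$, contradicting $V\in D^\circ$.

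\emph{Step 3: there is a $w_0$ with $(x,0,w_0,z)\notin D$.} Let $\mathfrak n$ be the vector space of pairs of linear maps $\xi:\C^A\to\C^{A^c}$ and $\eta:\C^I\to\C^{I^c}$ with $(1+\xi,1+\eta)\in B$. By column reduction, the systems in $B\E_D$ are exactly the graphs $(1+\xi,1+\eta)\E_D$ of such pairs. The map
\[
(\xi,\eta,V')\mapsto(1+\xi)V'(1+\eta)^{-1}
\]
sends $\mathfrak n\times\{w=0\}$ into $D$, so it is not a submersion at $(0,0,V)$. Looking at the $w$-block of its derivative, we see that $(\xi,\eta)\mapsto\xi x-z\eta$ is not surjective. Choose $w_0$ real and outside its image.

Suppose that $(x,0,w_0,z)$ preserves some $\E\in\overline{B\E_D}$. Any limit point of $\gamma(t)\E$ as $t\to\infty$ lies in $\overline{B\E_D}$ and is preserved by $V_0$. It has the dimension of $\E_D$ and at least its degree, so it equals $\E_D$ by Step~1. Each of the orbits $B\E$ and $B\E_D$ thus lies in the closure of the other, and so they coincide. Hence $\E$ is the graph of some $(\xi,\eta)\in\mathfrak n$. That $(x,0,w_0,z)$ preserves this graph means that $w_0+z\eta=\xi x$, contrary to the choice of $w_0$.

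\emph{Step 4: the expansion of $p_D$.} Since $\gamma$ acts on $p_D$ by a character, the difference $q=\deg_w-\deg_y$ is the same for all monomials of $p_D$. By Step~3,
\[
\beta:=p_D(x,0,w_0,z)\ne0=p_D(V_0),
\]
so some monomial has $\deg_y=0$ and $\deg_w\ge1$. Hence $q\ge1$. The differential of $p_D$ is nonzero at $V$, where $w=0$, so some monomial has $\deg_w\le1$. Hence $q=1$. Every monomial therefore involves $w$, and those which are linear in $w$ are exactly those which do not involve $y$. It follows that
\[
p_D(V(t,\epsilon))=\beta\epsilon+O(\epsilon^2)
\]
uniformly for $|t|\le1$. Together with Step~2 and compactness of the disk $|t|\le1$, this proves the lemma.
\end{proof}

\begin{prop}\label{prop:hypersurfaces}
Let $\D$ be a set of unstable hypersurfaces, and let $O^\K_\D\subset\K^{k\times n}$ be the set where $p_D\neq0$ for all $D\in\D$. Then signs give a bijection $\pi_0(O^\R_\D)\to\{\pm1\}^\D$, and winding numbers give an isomorphism $\pi_1(O^\C_\D)\to\Z^\D$.
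\end{prop}

\begin{proof}
We use induction on $|\D|$, proving at the same time that the group $B_\R$ of real points of $B$ acts transitively on $\pi_0(O^\R_\D)$. The empty case is trivial. Otherwise, choose $D$ as in Lemma~\ref{lem:slide} and put $\D'=\D\setminus\{D\}$.

We first work over $\R$. For real $V$ as in the lemma, the path $t\mapsto V(t,\epsilon)$ lies in $O^\R_\D$ and joins $V(1,\epsilon)$ to
\[
V(-1,\epsilon)=\gamma(-1)V(1,-\epsilon).
\]
So $\gamma(-1)$ exchanges the components of $O^\R_\D$ on the two sides of $D$ at $V$. Every real point of $D^\circ$ is a $B_\R$-translate of such a $V$, and $B_\R$ acts on components through the abelian group $\pi_0(B_\R)$. Hence the same involution $\gamma(-1)$ exchanges the two sides at every real point of $D^\circ$.

Let $C$ be a component of $O^\R_{\D'}$. The real points of $D\setminus D^\circ$ have codimension at least $2$. So any two points of $C\setminus D$ are joined by a path in $C$ which meets $D$ finitely often, transversally and within $D^\circ$. By the previous paragraph, $C\setminus D$ has at most two components, and they are related by $\gamma(-1)$. On the other hand, $D^\circ$ has real points and is $B_\R$-invariant, so it meets every such $C$ by transitivity. Thus $p_D$ takes both signs on $C$, and $C\setminus D$ has exactly one component of each sign. Both real claims follow.

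Over $\C$, general position shows that $\pi_1(O^\C_\D)\to\pi_1(O^\C_{\D'})$ is onto, with kernel normally generated by the meridians of $D^\circ$. These are all conjugate, since $D^\circ$ is connected. By Lemma~\ref{lem:slide}, moving $t$ linearly within the unit disk deforms the meridian $\theta\mapsto V(1,\epsilon e^{i\theta})$ to the loop
\[
\theta\mapsto V(e^{-i\theta},\epsilon e^{i\theta})=\gamma(e^{-i\theta})V(1,\epsilon).
\]
This loop is an orbit of a circle action on $O^\C_\D$, so its class is central. The kernel is therefore the cyclic group generated by one meridian. Along it $p_D$ has winding number $1$ and the other equations have winding number $0$, which completes the induction.
\end{proof}

\subsection{Proof of the General Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:retract}, we may replace $\F^\K_S(\vec R)$ by $\Omega$. By Lemma~\ref{lem:real} and Proposition~\ref{prop:codim}, $Z_\K$ is a nonempty real algebraic set of real codimension $dc\geq1$, so part~(a) follows from Proposition~\ref{prop:exact}. Let $\D$ be the set of all unstable hypersurfaces. Then $\Omega$ is obtained from $O^\K_\D$ by removing a set of real codimension at least $2d$. Part~(b) follows from Lemma~\ref{lem:position} and Proposition~\ref{prop:hypersurfaces}.
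\end{proof}

\section{Discussion}\label{sec:discussion}

The Main Theorem gives a finite test for whether two real frames with the same frame operator and norms can be deformed into each other: compare the signs of their heavy minors. It also shows that a search method which moves continuously within $\F^\R_S(\vec r)$ needs $2^h$ starting points if it is to be able to reach every frame.

Some questions remain. When $c\ge2$ we have shown that $\pi_{c-1}(\F^\R_S(\vec r))$ is the first nonzero homotopy group, but we have not computed it. Over $\R$, Lemma~\ref{lem:intersections} allows the largest pieces of $Z$ to meet in codimension one, so the group should depend on their incidences as well as their number. For FUNTFs with $N=2k+1$, the corresponding computation is also left open in~\cite{BKNS}.

For operator-valued frames, it would be useful to have a rule for deciding when two shifted Horn inequalities define the same hypersurface, since this would make $h$ as easy to read off as it is for frames. Finally, Proposition~\ref{prop:retract} holds for quaternionic operator-valued frames, but Section~\ref{sec:general} relies on complex algebraic geometry. We expect Theorem~\ref{thm:general}(a) to hold over $\HH$ with the same $c$, and have proved this only for ordinary frames.

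\end{document}
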